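\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{corIntro}[mainthm]{Corollary}
\newtheorem{propIntro}[mainthm]{Proposition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\NL}{\mathsf{NL}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Span}{\operatorname{Span}}

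\begin{document}

\title{The variety of product bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 81P45, 14P05; Secondary: 15A69, 42C15, 05B45}

\begin{abstract}
A product basis is an orthonormal basis of $\CC^{d_1}\otimes\cdots\otimes\CC^{d_r}$ consisting of pure tensors.
Product bases form a real algebraic variety, whose dimension and largest components were found by Lebl, Shakeel and Wallach when every $d_i$ is $2$.
We determine both for arbitrary local dimensions.
It follows that almost every product basis can be distinguished by local operations and classical communication, so that nonlocality without entanglement is never generic.
In $\CC^m\otimes\CC^n$ with $3\le m\le n$, we prove that it occurs in codimension exactly $4(n-2)$.
We also construct bipartite product bases that cannot be unwound, answering a question of DiVincenzo and Terhal, and we disprove a conjecture of McNulty, Pammer and Weigert.
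\end{abstract}

\maketitle

\section{Introduction}\label{SecIntro}

Let $\bd=(d_1,\dots,d_r)$ be a list of integers with $2\le d_1\le\dots\le d_r$, and let $H=\CC^{d_1}\otimes\cdots\otimes\CC^{d_r}$, a Hilbert space of dimension $N=d_1\cdots d_r$.
We think of the $i$-th factor as held by the $i$-th \emph{party}.
A {\bf product basis} is an ordered orthonormal basis of $H$ whose elements are pure tensors, each taken up to a phase.
Product bases are the points of a compact real algebraic set $\B(\bd)$, the {\bf variety of product bases}.
This paper determines its dimension and its components of maximal dimension.

The interest in $\B(\bd)$ goes back to a discovery of Bennett et al.\ \cite{Bennett}.
Although a product basis involves no entanglement, the parties may be unable to tell its elements apart by local operations and classical communication (LOCC).
The first examples are the domino basis of $\CC^3\otimes\CC^3$ and a basis of three qubits.
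The phenomenon is known as \emph{nonlocality without entanglement}, and it is natural to ask whether it is the rule or the exception.

Lebl, Shakeel and Wallach \cite{LSW} answered this question for qubits, that is, when all $d_i=2$.
They proved that $\dim\B(\bd)=2^{r+1}-2$, and that the components of this dimension consist of the locally distinguishable bases.
Their proof uses the fact that a line in $\CC^2$ is orthogonal to exactly one other line, which reduces the problem to one about edge colorings of the hypercube; see \cite{CD,ZC} for more on this case.
No such reduction is available in higher dimension.
The locally indistinguishable bases of $\CC^3\otimes\CC^3$ have been classified \cite{FS}, but, to our knowledge, the question has remained open for general $\bd$.

To state our results, set $N_0=1$, $N_j=d_1\cdots d_j$, and
$$
D(\bd):=\sum_{j=1}^r (d_j-1)N_j .
$$
All dimensions of varieties are real dimensions.

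\begin{mainthm}\label{ThmDim}
The variety $\B(\bd)$ has dimension $D(\bd)$.
\end{mainthm}

For instance, the product bases of $(\CC^d)^{\otimes r}$ depend on $d(d^r-1)$ parameters.

A product basis is {\bf controlled} by party $i$ if all its $i$-th factors are taken from a single orthonormal basis $e_1,\dots,e_{d_i}$.
It is then a union of sets $e_c\otimes B_c$, where the \emph{branches} $B_c$ are product bases for the other parties.
We call a product basis {\bf ascending} if $r=1$, or if it is controlled by a party of minimal dimension and all its branches are ascending.
The elements of such a basis are identified by letting each party measure once, from the smallest to the largest.
Let $\A(\bd)$ be the set of ascending bases, let $\Fl(d)$ be the manifold of complete flags in $\CC^d$, and let $\mu_j$ be the number of indices $i\ge j$ with $d_i=d_j$.

\begin{mainthm}\label{ThmComponents}
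The set $\B(\bd)\setminus\A(\bd)$ has dimension less than $D(\bd)$.
The irreducible components of $\B(\bd)$ of dimension $D(\bd)$ have union $\A(\bd)$.
There are $N!\prod_{j=1}^r(\mu_j/d_j!)^{N_{j-1}}$ of them, and each is isomorphic to $\prod_{j=1}^r\Fl(d_j)^{N_{j-1}}$.
\end{mainthm}

The Hausdorff measure of dimension $D(\bd)$ is finite and non-zero on $\B(\bd)$, so it makes sense to speak of a random product basis.

\begin{corIntro}\label{CorGeneric}
For every $\bd$, almost every product basis is locally distinguishable.
\end{corIntro}

For two parties, we measure precisely how rare the exceptions are.
There are none when one party is a qubit, and otherwise we have the following.

\begin{mainthm}\label{ThmCodim}
Let $3\le m\le n$.
The locally indistinguishable product bases of $\CC^m\otimes\CC^n$ form a semialgebraic set of codimension exactly $4(n-2)$ in $\B(m,n)$.
\end{mainthm}

One might hope to deduce these theorems from a description of all product bases.
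Two such descriptions have been proposed for two parties, and our remaining results show that both fail.

The first is due to DiVincenzo and Terhal \cite[Section 3]{DT}.
A \emph{rectangle} of a product basis is a non-zero subspace $V\otimes V'$ that is spanned by some of its elements.
A \emph{winding move} applies a unitary operator of the form $g\otimes g'$ on a rectangle, and fixes the other elements.
A basis is {\bf unwindable} if it arises from a Cartesian basis $\{e_i\otimes e'_j\}$ by finitely many winding moves.
DiVincenzo and Terhal asked whether every bipartite product basis is unwindable.
They noted that this holds in $\CC^2\otimes\CC^n$, in $\CC^3\otimes\CC^3$, and for all locally distinguishable bases.
They also recorded an observation of Shor that the analogous statement fails for ten qubits, because of the counterexample \cite{LS} to Keller's conjecture.

\begin{mainthm}\label{ThmWinding}
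Suppose that each of $m$ and $n$ is a product of three integers greater than $1$.
Then $\CC^m\otimes\CC^n$ has a product basis that is not unwindable.
\end{mainthm}

The hypothesis holds for a set of pairs $(m,n)$ of density one, starting with $(8,8)$.

The second description is a conjecture of McNulty, Pammer and Weigert \cite{MPW}.
It predicts that the $mn$ first factors of a product basis of $\CC^m\otimes\CC^n$ can be grouped into $n$ orthonormal bases of $\CC^m$, and likewise for the second factors.
The case $\CC^2\otimes\CC^n$ is studied in \cite{TLG}.
We point out that a theorem of Kolountzakis and Matolcsi \cite{KM} yields a counterexample.

\begin{propIntro}\label{PropLocalBases}
For some $m$ and $n$, there is a product basis of $\CC^m\otimes\CC^n$ whose first factors contain no orthonormal basis of $\CC^m$.
\end{propIntro}

The proofs of Theorems \ref{ThmDim}, \ref{ThmComponents} and \ref{ThmCodim} use no classification.
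We stratify $\B(\bd)$ by the orthogonality relations within each party, and bound the tangent space of a stratum at an arbitrary point.
To each party we attach a subspace of $\CC^N$.
These subspaces turn out to be mutually orthogonal, and the number of parameters of party $i$ is at most $d_i$ times the dimension of its subspace.
The subspaces are infinitesimal relatives of the unentangled frame functions of Wallach \cite{Wallach}, and for qubits the resulting count is an instance of Tarsi's lemma on minimally unsatisfiable formulas \cite{AL}.

\subsection*{Organization of the paper}
Section \ref{SecPrelim} sets up the notation and recalls the criterion for local distinguishability.
Section \ref{SecStrat} introduces the strata, their tangent spaces, and the orthogonal subspaces mentioned above.
The dimension bound is proved in Section \ref{SecDim}, and the case of equality is analyzed in Section \ref{SecMax}.
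Section \ref{SecLocked}, which is independent of the previous three, constructs bases with no interesting rectangles.
The results stated above are deduced in Section \ref{SecProofs}, and Section \ref{SecOpen} lists some questions.

\section{Preliminaries}\label{SecPrelim}

This section fixes our model for $\B(\bd)$ and states the one result on LOCC that we need.

\subsection{The variety of product bases}
We write $[N]=\{1,\dots,N\}$ and $\langle a,b\rangle=a^*b$, and $\Mat_d$ is the space of complex $d\times d$ matrices.
A line $\CC a$, with $\|a\|=1$, is identified with the projector $aa^*$.
A product basis is thus an array
$$
P=(P^i_k)_{i\in[r],\,k\in[N]}
$$
of rank one Hermitian projectors $P^i_k\in\Mat_{d_i}$ such that, for all $k\ne l$, we have $P^i_kP^i_l=0$ for some $i$.
The last condition reads $\prod_i\tr(P^i_kP^i_l)=0$, so $\B(\bd)$ is a real algebraic set.
For one party we get $\B(d)=\Fl(d)$, which is irreducible of dimension $d(d-1)$.

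We use the basic dimension theory of semialgebraic sets \cite[Sections 2.8 and 2.9]{BCR}.
In particular, such a set has the same dimension as its Zariski closure, and it contains a smooth submanifold of that dimension.

We will use several times that the projectors onto linearly independent vectors are linearly independent.

\subsection{Local distinguishability}
A product basis is {\bf locally distinguishable} if some finite LOCC protocol identifies each of its elements with certainty.
A bipartite product basis {\bf splits} if the vectors of one party, say the first, lie in $V\cup V^\perp$ for a subspace $0\ne V\subsetneq\CC^m$.
It is then the union of a product basis of $V\otimes\CC^n$ and one of $V^\perp\otimes\CC^n$, and it is locally distinguishable if and only if both parts are.

\begin{thm}[{\cite[Theorem 2]{DR}, \cite[Theorem 1]{CL}}]\label{ThmSplit}
Every locally distinguishable bipartite product basis with more than one element splits.
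\end{thm}

\section{Stratification of the variety of product bases}\label{SecStrat}

Here we reduce the computation of dimensions to linear algebra at a single point of $\B(\bd)$, and we establish the orthogonality relations on which the rest of the paper depends.

\begin{definition}
The {\bf pattern} of $P\in\B(\bd)$ records, for all $i,k,l$, whether the lines $P^i_k$ and $P^i_l$ are equal, orthogonal, or neither.
A {\bf stratum} is the set of all bases with a given pattern.
\end{definition}

There are finitely many strata, and they are semialgebraic.
Differentiating the equations that hold along a stratum leads to the following spaces.

\begin{definition}\label{DefT}
For $P\in\B(\bd)$ and $i\in[r]$, let $T_i$ be the complex vector space of all $Z=(Z_k)\in(\Mat_{d_i})^N$ such that
\begin{align}
Z_kP^i_k+P^i_kZ_k&=Z_k &&\text{for all }k,\label{EqT1}\\
Z_kP^i_l+P^i_kZ_l&=0 &&\text{whenever }P^i_kP^i_l=0,\label{EqT2}\\
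Z_k&=Z_l &&\text{whenever }P^i_k=P^i_l.\label{EqT3}
\end{align}
Let $U_i\subseteq\CC^N$ be the span of the functions $k\mapsto\tr(XZ_k)$, for $X\in\Mat_{d_i}$ and $Z\in T_i$.
We put $t_i=\dim_\CC T_i$, $u_i=\dim_\CC U_i$, and $t(P)=t_1+\dots+t_r$.
\end{definition}

The space $T_i$ is stable under taking adjoints, so $U_i$ is stable under complex conjugation.
Moreover, $T_i$ contains $([Y,P^i_k])_k$ for every matrix $Y$.
Since $\tr(X[Y,P^i_k])=\tr([X,Y]P^i_k)$ and commutators span the traceless matrices, we get
\begin{equation}\label{EqTraceless}
\big(k\mapsto\tr(XP^i_k)\big)\in U_i\qquad\text{whenever }\tr X=0 .
\end{equation}

\begin{prop}\label{PropTangent}
Every non-empty semialgebraic set $\mathcal Y\subseteq\B(\bd)$ satisfies $\dim\mathcal Y\le\max_{P\in\mathcal Y}t(P)$.
\end{prop}

\begin{proof}
Some stratum meets $\mathcal Y$ in a set of dimension $\dim\mathcal Y$, and this set contains a smooth manifold $M$ of the same dimension.
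The tangent vectors to $M$ at a point $P$ are arrays of Hermitian matrices lying in $T_1\oplus\dots\oplus T_r$.
Hermitian arrays that are independent over $\mathbb R$ are independent over $\CC$, whence $\dim M\le t(P)$.
\end{proof}

Along a stratum, the parties can be deformed independently of each other.
The next lemma is the infinitesimal form of this observation.

\begin{lemma}\label{LemResolution}
We have $\sum_kP^1_k\otimes\dots\otimes P^r_k=\Id$.
If $\varnothing\ne I\subseteq[r]$ and $Z^i\in T_i$ for $i\in I$, then
$$
\sum_{k=1}^N\ \bigotimes_{i\in I}Z^i_k\otimes\bigotimes_{j\notin I}P^j_k=0,
$$
where the tensor factors are taken in their natural order.
\end{lemma}

\begin{proof}
Put $Z^j=0$ for $j\notin I$, and work over the ring $\CC[\varepsilon_1,\dots,\varepsilon_r]/(\varepsilon_1^2,\dots,\varepsilon_r^2)$.
Let
$$
\widetilde P_k=\bigotimes_{i=1}^r\,(P^i_k+\varepsilon_iZ^i_k).
$$
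By \eqref{EqT1}, each $\widetilde P_k$ is idempotent.
For $k\ne l$ we have $P^i_kP^i_l=0$ for some $i$, so $\widetilde P_k\widetilde P_l=0$ by \eqref{EqT2}.
Therefore $E=\Id-\sum_k\widetilde P_k$ is idempotent.
Its constant term vanishes because $P$ is an orthonormal basis, so $E$ is also nilpotent, and $E=0$.
Now take the coefficient of $\prod_{i\in I}\varepsilon_i$.
\end{proof}

Pairing with tensor products of matrices gives the following relations.

\begin{cor}\label{CorOrth}
Let $\varnothing\ne I\subseteq[r]$, let $f_i\in U_i$ for $i\in I$, and let $X_j\in\Mat_{d_j}$ for $j\notin I$. Then
$$
\sum_{k=1}^N\ \prod_{i\in I}f_i(k)\prod_{j\notin I}\tr(X_jP^j_k)=0 .
$$
In particular, $\sum_k\prod_{i\in I}f_i(k)=0$.
The spaces $U_1,\dots,U_r$ and the space of constant functions are pairwise orthogonal in $\CC^N$.
\end{cor}

The main result of this section is a system of linear inequalities for the numbers $u_i$.

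\begin{prop}\label{PropPolymatroid}
For each $j\in[r]$, we have $u_j+u_{j+1}+\dots+u_r\le N-N_{j-1}$.
\end{prop}

\begin{proof}
Let $F\subseteq\CC^N$ be the span of the functions $k\mapsto\prod_{i<j}\tr(X_iP^i_k)$; for $j=1$, these are the constants.
Its dimension is that of the span of the projectors $P^1_k\otimes\dots\otimes P^{j-1}_k$.
The images of these projectors span $\CC^{d_1}\otimes\dots\otimes\CC^{d_{j-1}}$, so $\dim F\ge N_{j-1}$.
By Corollary \ref{CorOrth}, the spaces $F,U_j,\dots,U_r$ are pairwise orthogonal.
\end{proof}

\section{Dimension of strata}\label{SecDim}

We now bound $t_i$ in terms of $u_i$, and then optimize over the inequalities of Proposition \ref{PropPolymatroid}.
Until Theorem \ref{ThmTangentBound}, we fix $P\in\B(\bd)$ and a party $i$, and we write $d,P_k,T,U,t,u$ for $d_i,P^i_k,T_i,U_i,t_i,u_i$.

The other parties enter through the matrix $W=(w_{kl})$ given by
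$$
Q_k=\bigotimes_{j\ne i}P^j_k,\qquad w_{kl}=\tr(Q_kQ_l).
$$
Being a Gram matrix, $W$ is positive semidefinite.
Its entries are non-negative.
The {\bf graph of} $W$ has vertex set $[N]$, with $k$ and $l$ adjacent when $w_{kl}>0$.
For $l\in[N]$, define
$$
C(l)=\{k\in[N]\,:\,P_k=P_l\text{ or }P_kP_l=0\},\qquad
\varrho(l)=\dim_\CC\Span\{P_k:k\in C(l)\}.
$$
Thus $C(l)$ indexes the projectors that commute with $P_l$.

\begin{lemma}\label{LemWeights}
Let $l\in[N]$.
\begin{enumerate}
\item If $w_{lk}>0$, then $k\in C(l)$.
\item We have $\sum_kw_{lk}P_k=\Id$ and $\sum_kw_{lk}=d$.
\item We have $\varrho(l)\ge d$. If equality holds, then the distinct lines $P_k$ with $k\in C(l)$ form an orthonormal basis of $\CC^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $k\ne l$ and $w_{lk}>0$, then no other party makes the $k$-th and $l$-th elements orthogonal, so $P_kP_l=0$.
This proves (1).
For (2), multiply $\sum_kP_k\otimes Q_k=\Id$ by $\Id\otimes Q_l$ and take the partial trace over the other parties; then take the trace.

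By (1) and (2), the lines indexed by $C(l)$ span $\CC^d$.
Choose a basis $e_1,\dots,e_d$ of unit vectors on these lines.
The projectors $e_ce_c^*$ are independent, so $\varrho(l)\ge d$.
Suppose that equality holds.
The rank of $\sum_c\lambda_ce_ce_c^*$ is the number of non-zero $\lambda_c$, so every $P_k$ with $k\in C(l)$ is one of the $e_ce_c^*$.
By (2), we have $\Id=\sum_c\lambda_ce_ce_c^*$ with $\lambda_c\ge0$.
This says that the square matrix with columns $\sqrt{\lambda_c}\,e_c$ is unitary.
\end{proof}

\begin{definition}\label{DefSimple}
The party is {\bf simple} at $P$ if $\varrho(l)=d$ for all $l$.
In this case, the sets $C(l)$ are called its {\bf clusters}.
\end{definition}

The clusters of a simple party partition $[N]$.
Indeed, if $k\in C(l)$, then $C(l)\subseteq C(k)$ by Lemma \ref{LemWeights} (3), and the reverse inclusion follows because $l\in C(k)$.
So each cluster carries one orthonormal basis, and lines from different clusters are neither equal nor orthogonal.

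The following estimate is the heart of the paper.

\begin{prop}\label{PropLocal}
With the notation above:
\begin{enumerate}
\item $t\le du$;
\item if $t=du$, then the party is simple;
\item if the graph of $W$ is connected, then $t\le(d-1)(u+1)$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $P_k=a_ka_k^*$, with $a_k=a_l$ whenever $P_k=P_l$.
Fix $x\in\CC^d$ such that $a_k^*x\ne0$ for all $k$.
For $Z\in T$, each coordinate of the vector-valued function $k\mapsto Z_kx$ belongs to $U$.
Reducing modulo $x$, we obtain a linear map $T\to(\CC^d/\CC x)\otimes U$.
If $K$ denotes its kernel, then
\begin{equation}\label{EqRankNullity}
t\le(d-1)u+\dim K .
\end{equation}

\underline{Step 1: the elements of $K$.}
Let $Z\in K$, so that $Z_kx=f(k)x$ for some $f\in U$, which depends linearly on $Z$.
Define scalars $g(k)$ and row vectors $\phi_l$ by
$$
g(k)=\frac{f(k)}{a_k^*x},\qquad \phi_l=\frac{f(l)a_l^*-a_l^*Z_l}{a_l^*x}.
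$$
Note that $\phi_lx=0$.
Applying \eqref{EqT1} to $x$ gives $f(k)x=(a_k^*x)Z_ka_k+f(k)P_kx$, that is,
\begin{equation}\label{EqZa}
Z_ka_k=g(k)(x-P_kx).
\end{equation}
We claim that
\begin{equation}\label{EqLocallyLinear}
\phi_la_k=g(k)\qquad\text{for all }k\in C(l).
\end{equation}
If $P_k=P_l$, then $g(k)=g(l)$ by \eqref{EqT3} and $a_l^*Z_la_l=0$ by \eqref{EqZa}, so the claim holds.
If $P_kP_l=0$, then \eqref{EqT2} and \eqref{EqZa} give $a_l^*Z_la_k=-a_l^*Z_ka_k=-g(k)\,a_l^*x$, and the claim holds again.

Multiplying $\phi_l$ by the identity in Lemma \ref{LemWeights} (2), and using \eqref{EqLocallyLinear} and Lemma \ref{LemWeights} (1), we find
\begin{equation}\label{EqPhi}
\phi_l=\sum_kw_{lk}\,g(k)\,a_k^* .
\end{equation}
Finally, substituting \eqref{EqZa} and the definition of $\phi_l$ into $Z_l=(Z_la_l)a_l^*+a_l(a_l^*Z_l)$, we find
\begin{equation}\label{EqZ}
Z_l=g(l)\,xa_l^*-P_lx\phi_l=[x\phi_l,P_l].
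\end{equation}

\underline{Step 2: proof of (1) and (2).}
By \eqref{EqPhi} and \eqref{EqZ}, the function $f$ determines $Z$.
Hence $\dim K\le u$, and (1) follows from \eqref{EqRankNullity}.

If $t=du$, then $\dim K=u$, so every $f\in U$ comes from an element of $K$.
By \eqref{EqLocallyLinear}, we have $f(k)=\phi_lP_kx$ for $k\in C(l)$, where $\phi_l$ lies in the $(d-1)$-dimensional space of row vectors that annihilate $x$.
The restriction of $U$ to $C(l)$ therefore has dimension at most $d-1$.
By \eqref{EqTraceless}, it has dimension at least $\varrho(l)-1$.
Thus $\varrho(l)=d$ for all $l$.

\underline{Step 3: proof of (3).}
For $Z\in K$, let $\Gamma$ and $\Phi$ be the $N\times d$ matrices with rows $g(k)a_k^*$ and $\phi_k$, respectively.
Equation \eqref{EqPhi} says that $\Phi=W\Gamma$.
Using \eqref{EqLocallyLinear} and Lemma \ref{LemWeights}, we compute
\begin{align*}
\tr(\Gamma^*W\Gamma)&=\sum_l\overline{g(l)}\,\phi_la_l=\sum_l|g(l)|^2,\\
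\tr(\Gamma^*W^2\Gamma)&=\sum_l\|\phi_l\|^2=\sum_{l,k}w_{lk}|\phi_la_k|^2=d\sum_k|g(k)|^2 .
\end{align*}
Hence $\tr\big(\Gamma^*(dW-W^2)\Gamma\big)=0$.
The eigenvalues of $W$ lie in $[0,d]$, since $W$ is positive semidefinite with non-negative entries and row sums $d$.
So $dW-W^2$ is positive semidefinite, and it must annihilate $\Gamma$.
In other words, $W\Phi=d\Phi$.
When the graph of $W$ is connected, the only eigenvectors of $W$ with eigenvalue $d$ are the constants, so all the $\phi_l$ coincide.
By \eqref{EqZ}, we get $\dim K\le d-1$, and (3) follows from \eqref{EqRankNullity}.
\end{proof}

\begin{thm}\label{ThmTangentBound}
Every $P\in\B(\bd)$ satisfies $t(P)\le D(\bd)$.
If equality holds, then all parties are simple at $P$ and $u_1+\dots+u_r=N-1$.
\end{thm}

\begin{proof}
Put $d_0=0$.
By Propositions \ref{PropLocal} (1) and \ref{PropPolymatroid}, and since the $d_j$ are non-decreasing,
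$$
t(P)\le\sum_id_iu_i=\sum_j(d_j-d_{j-1})(u_j+\dots+u_r)\le\sum_j(d_j-d_{j-1})(N-N_{j-1}).
$$
The last sum equals $\sum_id_i(N_i-N_{i-1})=D(\bd)$.
Equality forces $t_i=d_iu_i$ for all $i$, so that Proposition \ref{PropLocal} (2) applies.
As $d_1>d_0$, it also forces equality in Proposition \ref{PropPolymatroid} for $j=1$.
\end{proof}

\section{Strata of maximal dimension}\label{SecMax}

This section is devoted to the case of equality in Theorem \ref{ThmTangentBound}.
Its main result is the following.

\begin{thm}\label{ThmControlled}
If $t(P)=D(\bd)$, then $P$ is controlled by some party.
\end{thm}

We first describe the space $U_i$ of a simple party.
Let $C$ be one of its clusters, number the orthonormal basis carried by $C$ as $(e_c)_{c\in\ZZ/d_i}$, and let $\zeta$ be a primitive $d_i$-th root of unity.
For $p\in\ZZ/d_i$, define $\chi_C^p\in\CC^N$ by
$$
\chi_C^p(k)=\begin{cases}\zeta^{pc}&\text{if }k\in C\text{ and }P^i_k=e_ce_c^*,\\ 0&\text{if }k\notin C.\end{cases}
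$$
We abbreviate $\chi_C^1$ to $\chi_C$.

\begin{lemma}\label{LemCharacters}
If party $i$ is simple, then the functions $\chi_C^p$, where $C$ is a cluster of party $i$ and $p\ne0$, form an orthogonal basis of $U_i$.
\end{lemma}

\begin{proof}
Each of the equations \eqref{EqT1}--\eqref{EqT3} involves indices from a single cluster.
Hence $T_i$, and with it $U_i$, is closed under multiplication by the indicator function of a cluster.
Taking $X=\sum_c\zeta^{pc}e_ce_c^*$ in \eqref{EqTraceless}, we conclude that $\chi^p_C\in U_i$ for $p\neq0$.

Conversely, let $Z\in T_i$.
By \eqref{EqT3}, for $k\in C$ the matrix $Z_k$ depends only on the $c$ with $P^i_k=e_ce_c^*$.
These $d_i$ matrices add up to zero, by Lemma \ref{LemResolution} applied to the basis $(e_c)$ of a single party.
So every element of $U_i$ restricts on $C$ to a function of $c$ with sum zero, which is a combination of the $\chi^p_C$ with $p\ne0$.

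Functions attached to different clusters have disjoint supports.
For $p\ne q$, the product $\chi^p_C\overline{\chi^q_C}=\chi_C^{p-q}$ lies in $U_i$, so it has sum zero by Corollary \ref{CorOrth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmControlled}]
By Theorem \ref{ThmTangentBound}, all parties are simple and $\sum_iu_i=N-1$.
By Corollary \ref{CorOrth} and Lemma \ref{LemCharacters}, the constant function $1$ and the functions $\chi^p_C$ with $p\ne0$, taken over all clusters of all parties, form an orthogonal basis of $\CC^N$.

We claim that any two clusters $C,C'$ are either disjoint or nested.
This is clear if they belong to the same party, so let them belong to parties $i\ne i'$.
We expand $h=\chi_C\chi_{C'}$ in the basis above.
By Corollary \ref{CorOrth}, the function $h$ is orthogonal to $1$ and to $U_j$ for every $j\ne i,i'$.
It is orthogonal to the functions attached to the other clusters of $i$ and $i'$, since it is supported on $C\cap C'$.
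For $p\ne1$ we have $h\,\overline{\chi^p_C}=\chi_C^{1-p}\chi_{C'}$, which has sum zero by Corollary \ref{CorOrth}; the same holds with $C$ and $C'$ exchanged.
Therefore
$$
\chi_C\chi_{C'}=\lambda\chi_C+\lambda'\chi_{C'}\qquad\text{for some }\lambda,\lambda'\in\CC .
$$
Evaluating at a point of $C\setminus C'$ gives $\lambda=0$, and evaluating at a point of $C'\setminus C$ gives $\lambda'=0$.
So if the clusters are not nested, then $h=0$, and they are disjoint.

Now let $C$ be a cluster of largest cardinality, and let $k\in C$.
For any $l\ne k$, we have $P^j_kP^j_l=0$ for some $j$, so $k$ and $l$ lie in a common cluster $C'$.
The claim and the choice of $C$ give $C'\subseteq C$.
Thus $C=[N]$, which means that $P$ is controlled by the party of $C$.
\end{proof}

\section{Locked bases}\label{SecLocked}

Call a bipartite product basis {\bf locked} if its only rectangles are the lines spanned by its elements and the whole space.
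The purpose of this section is to construct such bases.

\begin{thm}\label{ThmLocked}
Let $m=m_1m_2m_3$ and $n=n_1n_2n_3$, with all $m_j,n_j\ge2$.
Then $\CC^m\otimes\CC^n$ has a locked product basis.
\end{thm}

We start from a basis controlled by the second party, and twist it along three mutually orthogonal projectors.
The cyclic arrangement of these projectors is borrowed from Szab\'o's tilings of finite abelian groups \cite{Szabo}; it also appears in the three-qubit example of \cite{Bennett}.

Let $\Omega_j=[n_j]\times\ZZ/m_j$ and $\Omega=\Omega_1\times\Omega_2\times\Omega_3$.
Two elements $(s,c)$ and $(s',c')$ of $\Omega_j$ \emph{clash} if $s=s'$ and $c\ne c'$, and they are \emph{far} if $s\ne s'$.
For each $s\in[n_j]$, choose an orthonormal basis $(e^j_{s,c})_c$ of $\CC^{m_j}$, generically, so that vectors from different bases are never orthogonal.
For $x=(x_1,x_2,x_3)\in\Omega$, put
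$$
a_x=e^1_{x_1}\otimes e^2_{x_2}\otimes e^3_{x_3}\in\CC^m .
$$
Then $a_x\perp a_y$ if and only if $x$ and $y$ clash in some coordinate.

Let $F_j,G_j\in\Mat_{n_j}$ be the projectors onto two different columns of the Fourier matrix.
They satisfy $F_jG_j=0$, and all their entries have modulus $1/n_j$.
Hence
$$
\Pi_1=\Id\otimes F_2\otimes G_3,\qquad\Pi_2=G_1\otimes\Id\otimes F_3,\qquad\Pi_3=F_1\otimes G_2\otimes\Id
$$
are mutually orthogonal projectors on $\CC^n=\CC^{n_1}\otimes\CC^{n_2}\otimes\CC^{n_3}$.
Let $\zeta_j$ be a primitive $m_j$-th root of unity, and let $\delta_s$, for $s=(s_1,s_2,s_3)$, be the standard basis of $\CC^n$.
For $x\in\Omega$ with $x_j=(s_j,c_j)$, put
$$
b_x=\Big(\Id+\sum_{j=1}^3(\zeta_j^{c_j}-1)\Pi_j\Big)\delta_s\in\CC^n .
$$
The operator in parentheses is unitary, so $b_x$ is a unit vector.

\begin{lemma}\label{LemClash}
Let $x\ne x'$ be elements of $\Omega$.
If they clash in no coordinate, then $\langle b_x,b_{x'}\rangle=0$.
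If they clash in exactly one coordinate, then $\langle b_x,b_{x'}\rangle\ne0$.
\end{lemma}

\begin{proof}
Write $x'_j=(s'_j,c'_j)$.
Since the $\Pi_j$ are mutually orthogonal,
$$
\langle b_x,b_{x'}\rangle=\langle\delta_s,\delta_{s'}\rangle+\sum_{j=1}^3(\zeta_j^{c'_j-c_j}-1)\langle\delta_s,\Pi_j\delta_{s'}\rangle .
$$
The entry $\langle\delta_s,\Pi_j\delta_{s'}\rangle$ is zero if $s_j\ne s'_j$, and has modulus $n_j/n\le1/4$ otherwise.
So the $j$-th summand is non-zero exactly when $x_j$ and $x'_j$ clash, and its modulus is at most $1/2$.
If there is no clash, then $s\ne s'$ and all terms vanish.
If there is exactly one, then a non-zero number of modulus at most $1/2$ is added to $0$ or $1$.
\end{proof}

In particular, the $mn$ vectors $\psi_x=a_x\otimes b_x$ form a product basis.

\begin{proof}[Proof of Theorem \ref{ThmLocked}]
Suppose that $\Span\{\psi_x:x\in S\}=V\otimes V'$ with $|S|\ge2$.
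We have to show that $S=\Omega$.
For $x,x'\in S$, the vector $a_x\otimes b_{x'}$ lies in $V\otimes V'$, and its coefficient on $\psi_y$ is $\langle a_y,a_x\rangle\langle b_y,b_{x'}\rangle$.
Lemma \ref{LemClash} therefore gives the following rule, which is symmetric in the three coordinates.
\begin{itemize}
\item[$(*)$] If $x,x'\in S$, and $y$ clashes with $x$ in no coordinate and with $x'$ in exactly one, then $y\in S$.
\end{itemize}
We will apply it together with three facts about elements $p,p'\in\Omega_j$.
\begin{enumerate}
\item If $p\ne p'$, then some $q$ clashes with $p'$ but not with $p$.
(Take $q=p$ if $p$ and $p'$ clash, and any $q$ clashing with $p'$ otherwise.)
\item At least two elements clash with neither $p$ nor $p'$.
(Take $p$ and $p'$ if they are far, and any two elements far from $p$ otherwise.)
\item There are two far elements that do not clash with $p$.
(Take $p$ and any element far from it.)
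\end{enumerate}

\underline{Step 1: a far pair.}
Take distinct $x,x'\in S$, say with $x_1\ne x'_1$.
Apply $(*)$, choosing $y_1$ by (1) and $y_2,y_3$ by (2).
Since there are two choices for $y_2$, we obtain two elements of $S$ that differ only in the second coordinate.
Apply $(*)$ to these, choosing $y_2$ by (1), $y_3$ by (2), and $y_1$ by (3).
We obtain $(p,z),(p',z)\in S$, where $p,p'\in\Omega_1$ are far and $z\in\Omega_2\times\Omega_3$.

\underline{Step 2: propagation.}
Choose $q$ clashing with $p$, and $q'$ clashing with $p'$.
Let $z''\in\Omega_2\times\Omega_3$ be arbitrary.
By (2), there is a $z'$ that clashes with neither $z$ nor $z''$ in any coordinate.
Rule $(*)$ gives $(q,z'),(q',z')\in S$, and a second application gives $(p,z''),(p',z'')\in S$.
Thus $\{p,p'\}\times\Omega_2\times\Omega_3\subseteq S$.

In particular, for any far $v,v'\in\Omega_2$, the set $S$ contains two elements that differ only in the second coordinate, where they take the values $v$ and $v'$.
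The argument of the previous paragraph then gives $\Omega_1\times\{v,v'\}\times\Omega_3\subseteq S$.
Every $v$ is far from some $v'$, so $S=\Omega$.
\end{proof}

\section{Proof of the main results}\label{SecProofs}

We can now prove the statements of the Introduction, beginning with a numerical lemma.
Denote by $\bd^{(i)}$ the list obtained from $\bd$ by deleting $d_i$.

\begin{lemma}\label{LemOrder}
If $r\ge2$, then $d_i(d_i-1)+d_iD(\bd^{(i)})\le D(\bd)$, with equality if and only if $d_i=d_1$.
\end{lemma}

\begin{proof}
The left-hand side is the sum defining $D$, evaluated on the list in which $d_i$ has been moved to the front.
If two adjacent entries $p,q$ of a list are replaced by $q,p$, then this sum increases by $M(p-q)(p-1)(q-1)$, where $M$ is the product of the preceding entries.
Now move $d_i$ back to its place, past $d_1,\dots,d_{i-1}$.
\end{proof}

\subsection{Dimension and components}

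\begin{proof}[Proof of Theorems \ref{ThmDim} and \ref{ThmComponents}]
We first describe $\A(\bd)$.
Consider the rooted tree of depth $r$ in which every node of depth $j-1$ has $d_j$ children.
A \emph{labeling} assigns a party of dimension $d_j$ to each node of depth $j-1$, so that no party is repeated on a path from the root, and it numbers the leaves by $[N]$.
Given a labeling $\tau$, choose an orthonormal basis of $\CC^{d_j}$ at each node of depth $j-1$, indexed by its children.
Each leaf then determines a pure tensor, and these tensors form an ascending basis.
Let $\A_\tau$ be the set of all bases obtained in this way.
By definition, $\A(\bd)=\bigcup_\tau\A_\tau$.

The parametrization of $\A_\tau$ only repeats coordinates, so it is a closed embedding of $\prod_j\Fl(d_j)^{N_{j-1}}$.
Thus $\A_\tau$ is an irreducible algebraic set of dimension $\sum_jN_{j-1}d_j(d_j-1)=D(\bd)$.
Together with Proposition \ref{PropTangent} and Theorem \ref{ThmTangentBound}, this proves Theorem \ref{ThmDim}.

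Next we prove that $\dim(\B(\bd)\setminus\A(\bd))<D(\bd)$, by induction on $r$.
For $r=1$ this set is empty.
Let $r\ge2$.
The bases controlled by no party form a semialgebraic set, of dimension less than $D(\bd)$ by Proposition \ref{PropTangent} and Theorems \ref{ThmTangentBound} and \ref{ThmControlled}.
The bases controlled by party $i$ form a finite union of copies of $\Fl(d_i)\times\B(\bd^{(i)})^{d_i}$.
If $d_i>d_1$, these have dimension less than $D(\bd)$ by Theorem \ref{ThmDim} and Lemma \ref{LemOrder}.
If $d_i=d_1$, a non-ascending basis controlled by party $i$ has a non-ascending branch.
Such bases form a set of dimension less than $D(\bd)$, by induction and Lemma \ref{LemOrder}.

It follows that the irreducible components of dimension $D(\bd)$ are exactly the sets $\A_\tau$.
A general point of $\A_\tau$ is controlled only by the party at the root, and the same applies to its branches.
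So $\A_\tau$ determines $\tau$ up to an automorphism of the tree.
There are $N!\prod_j\mu_j^{N_{j-1}}$ labelings, and the automorphism group, of order $\prod_j(d_j!)^{N_{j-1}}$, acts freely on them.
This gives the stated number of components.
\end{proof}

Corollary \ref{CorGeneric} follows, because ascending bases are locally distinguishable, and a semialgebraic set of dimension less than $D(\bd)$ has measure zero.

\subsection{The locus of nonlocality}
In this subsection $r=2$.
We allow the two dimensions to be arbitrary positive integers, in either order.
Writing $y_+=\max(y,0)$, Theorem \ref{ThmDim} becomes
\begin{equation}\label{EqDpq}
\dim\B(p,q)=D(p,q)=p(p-1)+pq(q-1)+(p-q)_+(p-1)(q-1),
\end{equation}
which is also valid when $p$ or $q$ is $1$.
Let $\NL(p,q)\subseteq\B(p,q)$ be the set of locally indistinguishable bases.
We treat the bases that do not split first.

\begin{prop}\label{PropNonSplit}
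Let $2\le m\le n$, and suppose that $P\in\B(m,n)$ does not split. Then $m\ge3$ and
$$
D(m,n)-t(P)\ \ge\ (m-1)^2+(m+1)(n-m)\ \ge\ 4(n-2).
$$
\end{prop}

\begin{proof}
For each party, the graph of $W$ is the non-orthogonality graph of the vectors of the other party.
Both graphs are connected, since $P$ does not split.

If the first party were simple, then by Lemma \ref{LemWeights} (1) it would have a single cluster, and $P$ would split.
So $\varrho(l)\ge m+1$ for some $l$.
This excludes $m=2$, where $C(l)$ involves at most two lines.
Moreover, some $P^1_k$ does not commute with $P^1_l$, again because $P$ does not split.
The projectors $P^1_k$ therefore span a space of dimension at least $m+2$, and $u_1\ge m+1$ by \eqref{EqTraceless}.

By Proposition \ref{PropPolymatroid}, we have $u_2+1\le mn-u_1$.
Proposition \ref{PropLocal} (3) now yields
\begin{align*}
t(P)&\le(m-1)(u_1+1)+(n-1)(mn-u_1)\\
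&=mn(n-1)+(m-1)-(n-m)u_1\\
&\le D(m,n)-(m-1)^2-(m+1)(n-m).
\end{align*}
The second inequality of the statement holds because $(m-1)^2\ge4(m-2)$ and $m+1\ge4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmCodim}]
We prove by induction on $p+q$ that $\NL(p,q)$ is semialgebraic, that it is empty if $\min(p,q)\le2$, and that otherwise
\begin{equation}\label{EqUpper}
\dim\NL(p,q)\le D(p,q)-4\big(\max(p,q)-2\big).
\end{equation}
This is trivial if $\min(p,q)=1$.
In the other cases, by Theorem \ref{ThmSplit}, the set $\NL(p,q)$ consists of the bases that do not split, and of those that split with a locally indistinguishable part.
The former are covered by Propositions \ref{PropTangent} and \ref{PropNonSplit}.

For the latter, we may assume by symmetry that the first party splits into subspaces of dimensions $p_1+p_2=p$, and that the first part is indistinguishable.
By induction, such bases form a semialgebraic set, which is empty unless $p_1,q\ge3$.
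The splitting depends on $2p_1p_2$ parameters, so this set has dimension at most
$$
D(p,q)-L-4\big(\max(p_1,q)-2\big),\quad\text{where }L=D(p,q)-2p_1p_2-D(p_1,q)-D(p_2,q).
$$
Put $e=(p-q)_+$ and $e_i=(p_i-q)_+$, so that $e\ge e_1+e_2$.
By \eqref{EqDpq},
\begin{equation}\label{EqLoss}
L=(q-1)\big(e(p-1)-e_1(p_1-1)-e_2(p_2-1)\big).
\end{equation}
We have $e(p-1)-e_1(p_1-1)\ge(e-e_1)(p-1)$ and $e_2\le e-e_1$.
Hence
$$
L\ge(q-1)p_1(e-e_1)\ge4(e-e_1)=4\big(\max(p,q)-\max(p_1,q)\big),
$$
which proves \eqref{EqUpper}.

It remains to attain the bound, and we do so with a version of the domino basis of \cite{Bennett}.
Suppose first that $m=3$.
Choose three orthogonal lines $E_1,E_2,E_3$ in $\CC^3$, and two orthogonal lines $F,F'$ in $\CC^n$.
These choices depend on $6$ and $4n-6$ parameters.
The space $\CC^3\otimes\CC^n$ is the orthogonal sum of
$$
E_1\otimes F'^\perp,\qquad E_3\otimes F^\perp,\qquad E_2\otimes(F\oplus F')^\perp,\qquad E_3^\perp\otimes F',\qquad E_1^\perp\otimes F .
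$$
Choose an orthonormal basis in each summand; it automatically consists of pure tensors.
All choices can be read off from the resulting ordered basis, so we obtain a family of dimension
$$
6+(4n-6)+2(n-1)(n-2)+(n-2)(n-3)+2+2=D(3,n)-4(n-2).
$$
For general choices, the non-orthogonality graphs of both parties are connected.
The basis then does not split, and it lies in $\NL(3,n)$ by Theorem \ref{ThmSplit}.

If $m>3$, choose a subspace $V\subset\CC^m$ of dimension $3$, a basis of $V\otimes\CC^n$ as above, and any product basis of $V^\perp\otimes\CC^n$.
The union is locally indistinguishable.
Since $m\le n$, formula \eqref{EqLoss} gives $L=0$ for this splitting, so the family has dimension $D(m,n)-4(n-2)$.
\end{proof}

\subsection{Unwinding}

\begin{proof}[Proof of Theorem \ref{ThmWinding}]
A winding move on a locked basis either changes the phase of one element, or applies one operator $g\otimes g'$ to all elements.
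In both cases the result is locked.
The inverse of a winding move is a winding move, and a Cartesian basis is not locked.
Hence the basis of Theorem \ref{ThmLocked} is not unwindable.
\end{proof}

\subsection{Local orthonormal bases}

\begin{proof}[Proof of Proposition \ref{PropLocalBases}]
By \cite{KM}, there is a finite abelian group $G$ with a tile that has no spectrum.
This means that there are subsets $A,B\subseteq G$ such that addition $A\times B\to G$ is a bijection, while no set of characters of $G$ restricts to an orthogonal basis of $\CC^A$.
The bijection identifies $\CC^G$ with $\CC^A\otimes\CC^B$, and it identifies each character $\chi$ with $\chi|_A\otimes\chi|_B$.
So the normalized characters form a product basis, and its first factors contain no orthonormal basis of $\CC^A$.
\end{proof}

\section{Open problems}\label{SecOpen}

We close with four questions that our methods leave unanswered.

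\subsection{More than two parties}
Theorem \ref{ThmComponents} shows that the locally indistinguishable bases have positive codimension for every $\bd$, but Theorem \ref{ThmCodim} gives the exact value only for $r=2$.
For $r\ge3$, the graph of $W$ may be disconnected even if no party can make a first measurement, so Proposition \ref{PropLocal} (3) need not apply.

\begin{que}
What is the codimension of the locally indistinguishable locus in $\B(\bd)$ when $r\ge3$?
\end{que}

\subsection{Real product bases}
The ascending bases of $\mathbb R^{d_1}\otimes\dots\otimes\mathbb R^{d_r}$ depend on $D(\bd)/2$ parameters.
Our tangent space estimate does not separate the real deformations from the others.

\begin{que}
Does the variety of real product bases have dimension $D(\bd)/2$?
\end{que}

\subsection{Connectedness}
Unwindable bases can be joined to a Cartesian basis by a path in $\B(m,n)$.
So can the locked bases of Section \ref{SecLocked}: moving the bases $(e^j_{s,c})_c$ until they no longer depend on $s$ produces a basis controlled by the first party.

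\begin{que}
Is the variety of bipartite product bases connected, up to reordering the elements?
\end{que}

\subsection{Small dimensions}
There is a gap between the positive cases in \cite{DT} and the hypothesis of Theorem \ref{ThmWinding}.

\begin{que}
For which $(m,n)$ is every product basis of $\CC^m\otimes\CC^n$ unwindable?
\end{que}

\end{document}
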